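# Equicritical quartics from a cube plus a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naccarato classified the pairs of inequivalent quartic polynomials over a number field that have the same critical values. His proof uses Hurwitz spaces, modular curves, descent and computer algebra. We give a short proof by elementary algebra. To each quartic $f$ we attach a number $m(f)$ which, together with the critical values, determines $f$ up to equivalence. Once these numbers are normalized for the two members of a pair, the classification reduces to the vanishing of the discriminant of one quadratic polynomial. The proof works over every field of characteristic other than $2$ and $3$.

## 1. Introduction

Let $K$ be a field of characteristic other than $2$ and $3$, and let $\omega\in\overline K$ be a primitive cube root of unity. For a quartic $f\in K[x]$ put
$$P_f(y)=\prod_{j=1}^3\bigl(y-f(x_j)\bigr),$$
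where $x_1,x_2,x_3\in\overline K$ are the roots of $f'$, with multiplicity. Two quartics $f,g$ are *equicritical* if $P_f=P_g$. They are *equivalent*, written $f\sim g$, if $f=g\circ\mu$ for some $\mu\in\mathrm{Aff}(\overline K)$.

A *pair* will mean an ordered pair of inequivalent equicritical quartics in $K[x]$. Two pairs are in the same *class*, written $(f,g)\approx(f_1,g_1)$, if $\lambda\circ f\sim f_1$ and $\lambda\circ g\sim g_1$ for some $\lambda\in\mathrm{Aff}(K)$. As in [N1], $EC_4(K)$ is the set of classes, and a *basis* is a list containing exactly one pair from each class. A *quadruple* consists of four equicritical, pairwise inequivalent quartics in $K[x]$.

### The known theorem

Put $\rho=1+\sqrt3$, $C=-1248-720\sqrt3$ and $R=362+209\sqrt3$, and let a bar denote the conjugation $\sqrt3\mapsto-\sqrt3$. Put
$$U=x^4+2x^3,\qquad V=-\tfrac13x^4-2x^3-3x^2,\qquad g_0=-\tfrac1{48}x^4-\tfrac14x^2+\tfrac16x-\tfrac12,$$
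and let $f_r=x^4-6r^3x^2-8r^3x$ for $r\in\{\rho,\bar\rho\}$. Finally, let
$$S=\{0\}\cup\{-2\zeta,\ \zeta\rho,\ \zeta\bar\rho\ :\ \zeta^3=1\}.$$

**Theorem A** (Naccarato [N1, Theorem 1]). *Let $K$ be a number field. The following pairs form a basis of $EC_4(K)$:*

1. *for $t\in K\setminus S$ with $t^3\ne1$, the pair*
$$\Bigl(x^4-6tx^2-8x,\ \ -\frac{(t-1)^2}{3}\Bigl(x^4-6\,\frac{t+2}{t-1}\,x^2-8x\Bigr)-8(t^2+t+1)\Bigr);\tag{1}$$
2. *$(U,V)$, $(x^4-x,\ g_0)$ and their reverses;*
3. *if $\sqrt3\in K$, the pairs $(f_\rho,\ 2C-f_\rho)$ and $(f_{\bar\rho},\ 2\bar C-f_{\bar\rho})$;*
4. *if $\omega\in K$, the pair $(g_0,\ \omega g_0)$ and its reverse;*
5. *if $\sqrt3,\omega\in K$, the two pairs $\bigl(f_\rho,\ C\pm iR(f_{\bar\rho}-\bar C)\bigr)$ and their reverses.*

*Quadruples exist if and only if $\omega\in K$. In that case formula (1) produces exactly the classes of pairs taken from quadruples.*

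Two points in this statement need comment.

- In [N1], item 5 is printed without the summand $C$. This is a misprint: omitting it shifts the critical values of the second quartic by $-C\neq0$, so the two quartics are no longer equicritical.
- In the last sentence, $t$ must range over all elements of $K$ with $t^3\neq1$, including those in $S$.

The proof in [N1] counts the polynomials with given critical values, constructs their reduced Hurwitz space, and proves a descent theorem for its rational points. It identifies this space with $X_0(3)$ using Wohlfahrt's theorem and the Cummins–Pauli tables. It then parametrizes the off-diagonal component of $X_0(3)\times_{X(1)}X_0(3)$ using work of Rubin and Silverberg [RS]. The affine map matching the critical values is found experimentally and verified by computer. The fibres over $j=0,1728,\infty$ need separate arguments.

The sequel [N2, §3] gives a direct proof of the identification with $X_0(3)$, through the genus $4$ Galois closure of a quartic. I know of no other proof of Theorem A.

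### What is new

We prove a more general and more uniform statement. Write
$$N_t=t^2+t+1,\qquad F_t=x^4-6tx^2-8x+6t^2,$$
and for $t\ne1$ write
$$s=\frac{t+2}{t-1},\qquad k_t=-\frac{(t-1)^2}{3},\qquad G_t=k_tF_s .$$
Since $6k_ts^2-6t^2=-8N_t$, Naccarato's pair (1) is $(F_t-6t^2,\ G_t-6t^2)$.

**Theorem B.** *Let $K$ be any field of characteristic other than $2$ and $3$.*

*(a) The pairs $(F_t,G_t)$ for $t\in K$ with $t^3\neq1$, together with $(U,V)$ and $(V,U)$, form a basis of $EC_4(K)$.*

*(b) A pair extends to a quadruple if and only if $\omega\in K$ and the pair is in the class of one of the $(F_t,G_t)$.*

Sections 2–4 prove Theorem B. Section 5 obtains Theorem A by substituting the values $t\in S$. No result from the literature and no computer calculation is used.

The starting point, formula (3) below, is not new. It is the classical expression $I^3-27J^2$ for the discriminant of the quartic $f-y$. In another normalization it appears in the proof of [N1, Lemma 4.3], where it serves to compute a $j$-invariant. We reprove it in a few lines.

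The new step is to keep the point $m(f)$ at which the cube in this formula vanishes, instead of passing to the $j$-invariant. A pair gives two distinct such points in $K$, and $\mathrm{Aff}(K)$ acts simply transitively on ordered pairs of distinct points. So every class has a canonical normalization over $K$. There is then no descent problem, and symmetric configurations of critical values need no separate treatment.

## 2. The invariant $m(f)$

After the translation of $x$ that removes its cubic term, a quartic $f\in K[x]$ can be written uniquely as
$$f=a\,(x^4-6bx^2-8cx-3b^2)+m,\qquad a\in K^*,\quad b,c,m\in K.\tag{2}$$
We call $(a,b,c,m)$ the *data* of $f$, and write $m=m(f)$.

**Lemma.**

*(i) For affine maps $\lambda,\mu$ we have $m(\lambda\circ f\circ\mu)=\lambda(m(f))$.*

*(ii) We have*
$$P_f(m+y)=y^3+27a\bigl(by+4a(b^3-c^2)\bigr)^2.\tag{3}$$

*(iii) $f\sim g$ if and only if $P_f=P_g$ and $m(f)=m(g)$.*

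*Proof.* (i) Translating $x$ does not change the data. The substitution $x\mapsto\alpha x$ changes them to $(a\alpha^4,\ b/\alpha^2,\ c/\alpha^3,\ m)$. The effect of $\lambda$ is clear from (2).

(ii) Take $f$ in the form (2). Then
$$f'=4a(x^3-3bx-2c),\qquad f-xf'=m-3a(x^2-b)^2 .$$
So the critical values are $m-3aw_j^2$, where $w_j=x_j^2-b$.

We use the root-squaring rule of Dandelin and Graeffe. If $A(X)=X^3+pX^2+qX+r$, then the squares of the roots of $A$ are the roots of $X(X+q)^2-(pX+r)^2$, with multiplicity. This follows by expanding $-A(X)A(-X)$.

By the rule, the $x_j^2$ are the roots of $X(X-3b)^2-4c^2$. Hence the $w_j$ are the roots of
$$(X+b)(X-2b)^2-4c^2=X^3-3bX^2+4(b^3-c^2).$$
By the rule again, the $w_j^2$ are the roots of $X^3-\bigl(-3bX+4(b^3-c^2)\bigr)^2$. Substituting $X=-y/(3a)$ and multiplying by $-27a^3$ gives (3).

(iii) Equivalent quartics have the same critical values, and the same $m$ by (i). For the converse, rescale $x$ over $\overline K$ so that both quartics have $a=1$. By (3), $P_f$ and $m$ determine $(b,\ b^3-c^2)$ up to a common sign. So they determine $(b,c^2)$ up to a common sign. The possibilities $(b,\pm c)$ and $(-b,\pm ic)$ all arise from $(b,c)$ by substitutions $x\mapsto\alpha x$ with $\alpha^4=1$. ∎

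## 3. Pairs: proof of Theorem B(a)

**Step 1: normalization.** Let $(f,g)$ be a pair, and let $(a,b,c,m)$ be the data of $f$. By part (iii) of the Lemma, $\delta=m(f)-m(g)$ is a nonzero element of $K$. By (i), exactly one $\lambda\in\mathrm{Aff}(K)$ makes $m(\lambda\circ f)=0$ and $m(\lambda\circ g)=-1$, namely $\lambda(y)=(y-m)/\delta$. Then
$$P_{\lambda\circ f}(z)=P_{\lambda\circ g}(z)=\delta^{-3}P_f(m+\delta z)=:\Pi(z).$$
By (iii) and the uniqueness of $\lambda$, two pairs are in the same class if and only if they have the same $\Pi$.

**Step 2: the possible $\Pi$.** Formula (3) for $f$ gives
$$\Pi=z^3+\kappa(uz+v)^2,\qquad\text{where }\ \kappa=27a/\delta^3,\quad u=b\delta,\quad v=4a(b^3-c^2).\tag{4}$$
Formula (3) for $g$ shows that
$$\Pi-(z+1)^3=(\kappa u^2-3)z^2+(2\kappa uv-3)z+(\kappa v^2-1)$$
is a constant times a square. So its discriminant vanishes, which says that
$$4\kappa\,(u^2-3uv+3v^2)=3.\tag{5}$$
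In particular $\kappa\ne0$ and $(u,v)\neq(0,0)$. By (4) and (5), the polynomial $\Pi$ and the point $(u:v)\in\mathbb P^1(K)$ determine each other.

Write $(u:v)=(3t:t-1)$, where $t=\infty$ stands for $(3:1)$, and call $t$ the *parameter* of the pair. For finite $t$ we have $(3t)^2-3(3t)(t-1)+3(t-1)^2=3N_t$. So (5) forces $N_t\neq0$, and
$$\Pi=z^3+\frac{(3tz+t-1)^2}{4N_t}.\tag{6}$$
Thus the parameter is an injection
$$EC_4(K)\hookrightarrow\mathbb P^1(K)\setminus\{\omega,\omega^2\}.$$

**Step 3: every parameter occurs.** Let $t\in K$ with $t^3\ne1$. The data of $F_t$ and $G_t$ are
$$(1,\ t,\ 1,\ 9t^2)\qquad\text{and}\qquad\bigl(k_t,\ s,\ 1,\ -3(t+2)^2\bigr).$$
So $\delta=12N_t\neq0$, and $F_t\not\sim G_t$. Using $t^3-1=(t-1)N_t$ and $s^3-1=9N_t/(t-1)^3$, formula (3) reads
$$P_{F_t}\bigl(m(F_t)+y\bigr)=y^3+3\bigl(3ty+(t-1)\delta\bigr)^2,$$
$$P_{G_t}\bigl(m(G_t)+y\bigr)=y^3-9\bigl((t+2)y-\delta\bigr)^2.$$
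Put $y=\delta z$ in the first line and $y=\delta(z+1)$ in the second:
$$\delta^{-3}P_{F_t}(9t^2+\delta z)=z^3+\frac{(3tz+t-1)^2}{4N_t},$$
$$\delta^{-3}P_{G_t}(9t^2+\delta z)=(z+1)^3-\frac{3\bigl((t+2)z+t+1\bigr)^2}{4N_t}.$$
The right sides are equal, because
$$(3tz+t-1)^2+3\bigl((t+2)z+t+1\bigr)^2=4(t^2+t+1)(3z^2+3z+1).$$
So $(F_t,G_t)$ is a pair, and by (6) its parameter is $t$.

The parameters $1$ and $\infty$ remain. Both $U=x^3(x+2)$ and $V=-\frac13x^2(x+3)^2$ have critical values $0,0,-\frac{27}{16}$. From
$$U(x-\tfrac12)=x^4-\tfrac32x^2+x-\tfrac3{16},\qquad V(x-\tfrac32)=-\tfrac13\bigl(x^2-\tfrac94\bigr)^2,$$
their data are $(1,\frac14,-\frac18,0)$ and $(-\frac13,\frac34,0,-\frac94)$. In particular $U\not\sim V$. For $(U,V)$, formula (4) gives $v=0$, so the parameter is $1$. For $(V,U)$ it gives $(u,v)=(-\frac{27}{16},-\frac9{16})$, so the parameter is $\infty$. ∎

## 4. Quadruples: proof of Theorem B(b)

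Let $h$ be a quartic, and put $P=P_h$ and $m=m(h)$. By (3), the polynomial
$$P(m+y)-y^3=\tfrac12P''(m)\,y^2+P'(m)\,y+P(m)$$
has discriminant zero. So $m(h)$ is a root of
$$\psi_P=2PP''-(P')^2,$$
which has degree $4$ and leading coefficient $3$. By part (iii) of the Lemma, a quadruple gives four distinct roots of $\psi_P$ in $K$.

Whether a pair extends to a quadruple depends only on its class, so it suffices to examine the basis in (a).

For $(U,V)$ and $(V,U)$ we have $P=y^2(y+\frac{27}{16})$ and $\psi_P=3y^3(y+\frac94)$. This has only two distinct roots, so these pairs do not extend.

Now let $t\in K$ with $t^3\neq1$. For $\zeta^3=1$ we have
$$F_t(\zeta x)=\zeta F_{\zeta t}(x).\tag{7}$$
So by Step 3, applied over $K(\omega)$, the four quartics
$$F_t,\qquad G_t,\qquad \omega G_{\omega t},\qquad \omega^2G_{\omega^2t}$$
are equicritical. Their invariants are
$$m(F_t)=9t^2,\qquad m(\zeta G_{\zeta t})=9t^2-12\zeta N_{\zeta t}=9t^2-\frac{12(t^3-1)}{t-\zeta^{-1}}.$$
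These four numbers are distinct, so they are all the roots of $\psi_P$. If $\omega\in K$, the four quartics form a quadruple. If $\omega\notin K$, the roots with $\zeta\ne1$ are not in $K$, so $(F_t,G_t)$ does not extend. ∎

## 5. Proof of Theorem A

Let $K$ be a number field. Since (1) is a translate of $(F_t,G_t)$, the assertions on quadruples follow from Theorem B(b). By Theorem B(a), it remains to match the pairs in items 2–5, other than $(U,V)$ and $(V,U)$, with the pairs $(F_t,G_t)$ for $t\in S\cap K$.

We have $\rho^3=10+6\sqrt3$. So for $\zeta\in\{\omega,\omega^2\}$, each of $\zeta\rho$ and $\zeta\bar\rho$ lies in $K$ exactly when $\sqrt3,\omega\in K$. Also $C=-6\rho^6$, and direct substitution gives
$$g_0=-\tfrac1{48}F_{-2},\qquad f_\rho(\rho x)=\rho^4F_\rho(x)+C,\qquad f_{\bar\rho}(\bar\rho x)=\bar\rho^{\,4}F_{\bar\rho}(x)+\bar C.\tag{8}$$
The relation between $t$ and $s$ is $(t-1)(s-1)=3$. It is symmetric and gives $k_tk_s=1$. Hence $(G_t,F_t)=(k_tF_s,\ k_tG_s)$, so reversing a pair replaces its parameter $t$ by $s$.

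We now substitute into $(F_t,G_t)=(F_t,\ k_tF_s)$, using (7) and (8).

**Item 2.** For $t=0$ we have $s=-2$, and $\bigl(\frac1{16}F_0(2x),\ \frac1{16}G_0\bigr)=(x^4-x,\ g_0)$. This pair and its reverse have parameters $0$ and $-2$.

**Item 3.** For $t\in\{\rho,\bar\rho\}$ we have $(t-1)^2=3$, so $s=t$ and $k_t=-1$. By (8),
$$(F_\rho,G_\rho)=(F_\rho,-F_\rho)\approx(f_\rho,\ 2C-f_\rho),$$
and likewise for $\bar\rho$.

**Item 4.** For $t=-2\omega^2$ we have $(t-1)^2=-3$, so $k_t=1$ and $s=-2\omega$. Thus
$$(F_t,G_t)\approx(\omega F_{-2},\ \omega^2F_{-2})\approx(g_0,\ \omega g_0).$$
This pair and its reverse have parameters $-2\omega^2$ and $-2\omega$. (In [N1] these two labels are interchanged, which does not affect the basis.)

**Item 5.** Let $t=\zeta\rho$ with $\zeta=(-1\pm i\sqrt3)/2$. Since $(\zeta\rho-1)(\zeta\bar\rho-1)=-2\zeta^2-2\zeta+1=3$, we have $s=\zeta\bar\rho$. Also $t-1=\frac12\sqrt3\,\rho\,(-1\pm i)$, so $k_t=\pm i(2+\sqrt3)$. Thus
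$$(F_t,G_t)\approx(F_\rho,\ k_tF_{\bar\rho})\approx\bigl(f_\rho,\ C+k_t(\rho/\bar\rho)^4(f_{\bar\rho}-\bar C)\bigr).$$
As $\rho/\bar\rho=-(2+\sqrt3)$, we get $k_t(\rho/\bar\rho)^4=\pm i(2+\sqrt3)^5=\pm iR$. These two pairs have parameters $\omega\rho$ and $\omega^2\rho$, and their reverses have parameters $\omega\bar\rho$ and $\omega^2\bar\rho$.

Every element of $S\cap K$ has occurred exactly once. ∎

**Remark** (not used above). When $P$ has distinct roots, $\psi_P$ is the $3$-division polynomial of the elliptic curve $w^2=P(y)$. So $m(f)$ specifies a subgroup of order $3$, and a pair specifies two different such subgroups. This explains the appearance of $X_0(3)$ and of its fibre square in [N1] and [N2].
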